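\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[H\"older estimate for MEMS]{A short proof of the H\"older estimate for a parabolic MEMS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Yi showed that solutions of the parabolic MEMS equation $\partial_tu-\Delta u=-u^{-p}$ are H\"older continuous with the optimal exponent $2/(p+1)$, up to the boundary and up to the quenching time. We give a short, self-contained proof. We keep the blow up method, but reduce the Liouville theorems behind it to two differential inequalities in similarity variables: a convexity inequality in the whole space and a Riccati inequality in a half space. No frequency function and no regularity theory for two-valued caloric functions are needed.
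\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a typical micro-electro-mechanical system (MEMS), an applied voltage pulls a thin elastic membrane towards a rigid plate. The equations describing such devices have a large mathematical literature, which is presented in the book of Esposito-Ghoussoub-Guo \cite{EGG} and the survey of Lauren\c{c}ot-Walker \cite{LW}.

The membrane may reach the plate in finite time, an event known as \emph{quenching}. A basic model for it is the Cauchy-Dirichlet problem
\begin{equation}\label{eqn}
\partial_tu-\Delta u=-u^{-p}\quad\text{in }\Omega_T:=\Omega\times(0,T),
\qquad u=\varphi\quad\text{on }\partial^p\Omega_T.
\end{equation}
Here $p>1$, and $\Omega\subset\R^n$ is a smooth, possibly unbounded domain. The function $\varphi$ is positive and of class $C^{\alpha,\alpha/2}$ on the parabolic boundary $\partial^p\Omega_T$, where
\[\alpha:=\frac{2}{p+1}\in(0,1).\]
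The solution stays smooth while it is bounded away from zero, but the bounds given by linear theory degenerate as it approaches zero.

Wang-Yi \cite{WY} proved that the $C^{\alpha,\alpha/2}$ norm of $u$ nevertheless remains bounded, and they built on this a convergence theory and a stratification of the rupture set $\{u=0\}$. Their proof of the bound rests on two Liouville theorems, in the whole space and in a half space. The second is deduced from the regularity theory of a free boundary problem.

In this paper we give a simpler proof of the H\"older estimate. It uses no outside result beyond the classical linear theory of the heat equation.

\section{Main results}

Let $T$ be the quenching time of the solution $u$ of \eqref{eqn}, that is, the first time at which $\inf_\Omega u(\cdot,t)$ tends to zero. We write $[\,\cdot\,]_E$ for the parabolic $\alpha$-H\"older semi-norm on a set $E$. We prove \cite[Theorem 2.1]{WY} in the following form.

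\begin{thm}\label{thm main}
The solution $u$ of \eqref{eqn} belongs to $C^{\alpha,\alpha/2}(\overline{\Omega_T})$, and
\[[u]_{\overline{\Omega_T}}\leq C(n,p,\Omega,T)\big(1+[\varphi]_{\partial^p\Omega_T}\big).\]
\end{thm}

The exponent $\alpha$ is the one for which $u\mapsto\lambda^{-\alpha}u(\lambda x,\lambda^2t)$ preserves the equation. The solution $\big((p+1)(T-t)\big)^{\alpha/2}$ shows that it cannot be increased. As noted in \cite{WY}, the estimate immediately rules out quenching at the boundary, whether or not $\Omega$ is convex.

\begin{coro}
If $\inf_{\partial\Omega}\varphi(\cdot,T)>0$, then $\{x:u(x,T)=0\}$ is at positive distance from $\partial\Omega$.
\end{coro}

The elliptic interior estimate is due to D\'avila-Wang-Wei \cite{DWW}. Its proof, like that of \cite{WY}, follows the blow up method of Noris-Tavares-Terracini-Verzini \cite{NTTV}; see also Dancer-Wang-Zhang \cite{DWZ}. If the estimate fails, one normalizes the H\"older semi-norm and obtains a nonconstant, globally H\"older continuous limit of solutions to
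\begin{equation}\label{eqn eps}
\partial_tu_i-\Delta u_i=-\varepsilon_iu_i^{-p},\qquad u_i>0,\qquad \varepsilon_i\to0^+.
\end{equation}
We use this scheme too. The difficulty is to show that no such limit exists, and this is where our proof differs.

In a half space, \cite{WY} relies on a regularity theory for stationary two-valued caloric functions, quoted in \cite[Proposition B.2]{WY}. It comprises Lipschitz estimates, unique continuation, and a description of the regular and singular parts of the zero set. With it the problem is reduced to one space dimension, where a further argument is required. We replace all of this by a Pohozaev identity. Let $w(y,\tau)$ be the limit written in similarity variables, and let $\|\cdot\|$ be the Gaussian $L^2$ norm. The identity bounds the flux through the boundary, and this forces $m=\|\nabla w\|^2$ to satisfy
\[m'\leq-c\min\{m^2,m^3\}\quad\text{on }\R.\]
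The only nonnegative solution is $m\equiv0$. The zero set of the limit is never examined.

In the whole space, \cite{WY} combines Almgren's frequency, a theorem of White on conelike functions, and an elliptic Liouville theorem. We use instead that $e^{\alpha\tau}\|w\|^2$ is convex, and is bounded when the center is a zero. Hence it is constant, and an elementary argument finishes the proof.

Several ingredients are borrowed. Similarity variables and the Gaussian energy and Pohozaev identities go back to Giga-Kohn \cite{GK85,GK87}. The energy inequality \eqref{energy} is the monotonicity formula of Struwe \cite{Struwe}, and the convexity just mentioned is a way of writing the one of Weiss \cite{Weiss}. Weiss energies of H\"older homogeneity are used for a related elliptic problem by Restrepo \cite{Restrepo}. The idea that every zero of the limit is a center of homogeneity comes from \cite{NTTV} and is used in \cite{DWW,WY}. The convergence statements of Lemma \ref{lem convergence} are those of \cite[Lemma 4.4]{WY}; we give them a shorter proof.

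Our argument also yields the interior estimate \cite[Theorem 2.5]{WY}.

\begin{thm}\label{thm interior}
Every positive smooth solution of $\partial_tu-\Delta u=-u^{-p}$ in $Q_2^-:=B_2\times(-4,0]$ satisfies
\[\|u\|_{C^{\alpha,\alpha/2}(\overline{Q_1^-})}\leq C(n,p)\Big(1+\int_{Q_2^-}u\Big).\]
\end{thm}

\section{Preliminary}

\subsection{Some notations}
For $X=(x,t)$, $Y=(y,s)$ and $\lambda>0$, set
\[\delta(X,Y):=\max\{|x-y|,|t-s|^{1/2}\},\qquad \lambda\circ X:=(\lambda x,\lambda^2t),\]
and
\[[u]_E:=\sup_{X\neq Y\in E}\frac{|u(X)-u(Y)|}{\delta(X,Y)^\alpha}.\]
We write $Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$, $Q_r^-(X)=B_r(x)\times(t-r^2,t]$, $\R^n_+=\{x_n>0\}$ and $\PP=\R^n\times(-\infty,0]$. A continuous function $u$ is \emph{subcaloric} in a set if $\partial_tu-\Delta u\leq0$ in the sense of distributions in the interior of that set, and \emph{caloric} if equality holds.

\subsection{The domain and the local solution}\label{sec local}
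Smoothness of $\Omega$ is understood to be uniform along $\partial\Omega$, which is automatic when $\partial\Omega$ is compact. The blow up argument needs only the following consequence, also used in \cite{WY}. If $x_i\in\Omega$ and $\lambda_i\to0^+$, then a subsequence of $\Omega^i=(\Omega-x_i)/\lambda_i$ converges to a set $D$ which is $\R^n$ or an open half space. Convergence means that, for large $i$, any given compact subset of $D$ lies in $\Omega^i$ and any given point outside $\overline D$ lies outside $\Omega^i$.

Recall that in such a domain the solution of $\partial_tu-\Delta u=f$, with $f$ bounded and with $C^{\alpha,\alpha/2}$ initial-boundary value, is $C^{\alpha,\alpha/2}$ up to the boundary; see \cite{Lieberman}. Before the quenching time $u^{-p}$ is bounded, so the solution of \eqref{eqn} satisfies
\begin{equation}\label{finite}
[u]_{\overline{\Omega_{T'}}}<\infty\quad\text{for every }T'<T.
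\end{equation}
This qualitative fact is the starting point of \cite{WY} as well.

\begin{rmk}
Some uniformity of $\partial\Omega$ is necessary. Let $n\geq2$ and $\varphi\equiv1$, and let $\Omega$ be the complement of the closed balls with centers $k^2e_1$ and radii $1/k$, $k\geq2$. If $u$ were H\"older continuous, a subsequence of $u(\cdot+k^2e_1,\cdot)$ would converge for small times to a function which equals $1$ on $\{x=0\}\cup\{t=0\}$ and solves the equation off the line $\{x=0\}$. This line is removable, so the limit would be $(1-(p+1)t)^{\alpha/2}$, which is less than $1$ for $t>0$.
\end{rmk}

\subsection{A maximum principle}

\begin{lem}\label{lem max}
Suppose that $[\psi]_E<\infty$ and that $\psi$ is subcaloric in $\{\psi>0\}$. Then $\psi\leq0$ in $E$ in each of the following cases:
\begin{enumerate}
\item[(i)] $E=\R^n\times[t_0,t_1]$, and $\psi\leq0$ on $\{t=t_0\}$;
\item[(ii)] $E=\overline{\R^n_+}\times(-\infty,0]$, and $\psi\leq0$ on $\{x_n=0\}$.
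\end{enumerate}
\end{lem}
\begin{proof}
In case (i), compare $\psi$ with $\kappa(|x|^2+2n(t-t_0))$ and let $\kappa\to0^+$. In case (ii), we have $\psi\leq Kx_n^\alpha$ with $K=[\psi]_E$. In the slab $\{0<x_n<R,\ t>-S\}$, compare $\psi$ with the nonnegative caloric function
\[KR^{\alpha-1}x_n+2KR^\alpha e^{-(t+S)/R^2}\cos(x_n/R).\]
Then let $S\to\infty$, and afterwards $R\to\infty$.
\end{proof}

\section{H\"older estimate}

Both estimates follow from one Liouville theorem, which is proved in Section \ref{sec identities} and the two appendices.

\begin{thm}\label{thm Liouville}
Let $D$ be $\R^n$ or an open half space, and let $U=D\times(-\infty,0)$. Let $u_i$ be smooth solutions of \eqref{eqn eps} whose domains contain any given compact subset of $U$ when $i$ is large. Suppose that $u_i-c_i\to v$ locally uniformly in $U$ for some constants $c_i\geq0$. If $[v]_{\overline U}<\infty$ and $v$ is constant on $\partial D\times(-\infty,0]$, then $v$ is constant.
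\end{thm}

We will use the following observation several times. Suppose that $u_i$ solves \eqref{eqn eps} and $u_i-c_i\to v$ locally uniformly in some open set, where $c_i\to c\in[0,\infty]$. Then
\begin{equation}\label{limit}
v\geq-c,\qquad v\text{ is subcaloric},\qquad v\text{ is caloric in }\{v>-c\}.
\end{equation}
Indeed, the right hand side of \eqref{eqn eps} is negative, and it tends to zero locally uniformly in $\{v>-c\}$.

\subsection{Proof of Theorem \ref{thm main}}
We prove an a priori estimate, which also contains the version for varying data in \cite[Theorem 4.2]{WY}.

\begin{thm}\label{thm apriori}
For every $T_0>0$ there is a constant $C=C(n,p,\Omega,T_0)$ with the following property. If $T\leq T_0$ and $u$ is a positive smooth solution of \eqref{eqn} with $[u]_{\overline{\Omega_T}}<\infty$, then
\[[u]_{\overline{\Omega_T}}\leq C\big(1+[\varphi]_{\partial^p\Omega_T}\big).\]
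\end{thm}

By \eqref{finite}, we may apply this in $\Omega_{T'}$ and let $T'\to T$. This gives Theorem \ref{thm main}. Note that $u(x,t)\leq\varphi(x,0)+[u]_{\overline{\Omega_T}}T^{\alpha/2}$, so $u$ is bounded whenever $\varphi$ is.

\begin{proof}[Proof of Theorem \ref{thm apriori}]
Suppose that there are $T_i\leq T_0$ and solutions $u_i$ with data $\varphi_i$ such that
\[L_i:=[u_i]_{\overline{\Omega_{T_i}}}<\infty,\qquad K_i:=[\varphi_i]_{\partial^p\Omega_{T_i}},\qquad \frac{L_i}{1+K_i}\to\infty.\]
Extend $\varphi_i$ to $\R^{n+1}$ by the formula $\inf_Y\{\varphi_i(Y)+K_i\delta(\cdot,Y)^\alpha\}$, which preserves its semi-norm. Extend $u_i$ to $\R^n\times(-\infty,T_i]$ by setting $u_i=\varphi_i$ outside $\overline{\Omega_{T_i}}$. A segment in this set which leaves $\overline{\Omega_{T_i}}$ meets $\partial^p\Omega_{T_i}$, so the extension has semi-norm at most $L_i+K_i\leq2L_i$.

Choose $X_i=(x_i,t_i)$ and $Y_i=(y_i,s_i)$ in $\Omega_{T_i}$ with $s_i\leq t_i$ and
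\begin{equation}\label{points}
|u_i(X_i)-u_i(Y_i)|\geq\tfrac12L_i\lambda_i^\alpha,\qquad \lambda_i:=\delta(X_i,Y_i)>0.
\end{equation}
For $X\in\PP$, define
\begin{equation}\label{rescale}
\widetilde u_i(X):=L_i^{-1}\lambda_i^{-\alpha}u_i(X_i+\lambda_i\circ X),\qquad c_i:=\widetilde u_i(0),
\end{equation}
and rescale $\varphi_i$ in the same way to get $\widetilde\varphi_i$. Let $\Omega^i=(\Omega-x_i)/\lambda_i$. In $\Omega^i\times(-t_i/\lambda_i^2,0]$ the function $\widetilde u_i$ solves \eqref{eqn eps} with $\varepsilon_i=L_i^{-p-1}$, and in the rest of $\PP$ it equals $\widetilde\varphi_i$. Moreover,
\[[\widetilde u_i]_\PP\leq2,\qquad[\widetilde\varphi_i]_\PP\leq K_i/L_i\to0.\]
Along a subsequence, $c_i\to c\in[0,\infty]$ and $\widetilde u_i-c_i\to v$ locally uniformly in $\PP$, with $[v]_\PP\leq2$. By \eqref{points}, $v$ is not constant. After passing to a further subsequence, one of two cases occurs.

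\medskip
{\bf Case 1.} $t_i/\lambda_i^2\to\infty$.

Since $t_i\leq T_0$, we have $\lambda_i\to0$. So we may assume that $\Omega^i$ converges to a set $D$ as in Section \ref{sec local}. Because $[\widetilde\varphi_i]_\PP\to0$, the function $v$ is constant on $(\R^n\setminus D)\times(-\infty,0]$. By Theorem \ref{thm Liouville} it is constant in $\PP$, a contradiction.

\medskip
{\bf Case 2.} $t_i/\lambda_i^2\leq a$ for some constant $a$.

Now $\widetilde u_i=\widetilde\varphi_i$ for $t\leq-a$. Hence $\widetilde\varphi_i-c_i$ converges locally uniformly in $\PP$ to a constant $b$, and $v=b$ for $t\leq-a$. Near any point where $v\neq b$, we have $\widetilde u_i\neq\widetilde\varphi_i$ for large $i$, so $\widetilde u_i$ solves \eqref{eqn eps} there. Thus \eqref{limit} holds in $\{v\neq b\}$, and Lemma \ref{lem max}(i) gives $-c\leq v\leq b$.

If $b=-c$, then $v$ is constant. Otherwise fix $\sigma>0$ with $2\sigma^{\alpha/2}<b+c$. If $v=b$ at a time $t_*$, then $v>-c$ up to time $\min\{t_*+\sigma,0\}$, because $[v]_\PP\leq2$. Lemma \ref{lem max}(i), applied to $b-v$, shows that $v=b$ up to that time. After finitely many steps we get $v\equiv b$, again a contradiction.
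\end{proof}

\subsection{Proof of Theorem \ref{thm interior}}
Since $u$ is positive and subcaloric, $M:=\sup_{Q_{3/2}^-}u\leq C\int_{Q_2^-}u$. On $Q_{3/2}^-$ put $d(X)=\min\{3/2-|x|,(t+9/4)^{1/2}\}$, which is $1$-Lipschitz with respect to $\delta$. As $d\geq1/2$ in $Q_1^-$, it suffices to bound the finite quantity
\[N:=\sup_{X\neq Y\in Q_{3/2}^-}\min\{d(X),d(Y)\}^\alpha\,\frac{|u(X)-u(Y)|}{\delta(X,Y)^\alpha}\]
by $C(1+M)$.

Suppose that $N_i/(1+M_i)\to\infty$ for a sequence of solutions $u_i$. Choose $X_i,Y_i$, with $s_i\leq t_i$, at which half of the supremum is reached. Put $d_i=\min\{d(X_i),d(Y_i)\}$ and $L_i=N_id_i^{-\alpha}$. Then \eqref{points} holds, $L_i\to\infty$, and $(\lambda_i/d_i)^\alpha\leq2M_i/N_i\to0$. In $Q^-_{d_i/2}(X_i)$ we have $d\geq d_i/2$, so the semi-norm of $u_i$ there is at most $2L_i$. The rescaling \eqref{rescale} therefore produces a nonconstant limit $v$ with $[v]_\PP\leq2$. This contradicts Theorem \ref{thm Liouville} with $D=\R^n$. \qed

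\section{Convergence and energy identities}\label{sec identities}

We now begin the proof of Theorem \ref{thm Liouville}. We may assume that $D=\R^n$ or $D=\R^n_+$, and that $c_i\to c\in[0,\infty]$.

If $v$ is caloric in $U$, it is constant. For $D=\R^n$ this follows from the gradient estimate $|\nabla v|\leq CR^{\alpha-1}$ in backward cylinders of radius $R\to\infty$. For $D=\R^n_+$, subtract the boundary value and apply Lemma \ref{lem max}(ii) with both signs.

By \eqref{limit}, we may therefore assume that $c<\infty$. Then
\[u_i\to u:=v+c\geq0\quad\text{locally uniformly in }U,\]
and $u$ is subcaloric in $U$ and caloric in $\{u>0\}$.

When $D=\R^n_+$, let $A$ be the boundary value of $u$. Lemma \ref{lem max}(ii) gives $0\leq u\leq A$, so there is nothing to prove if $A=0$. Otherwise we divide $u_i$ by $A$, which only multiplies $\varepsilon_i$ by a constant, and obtain
\begin{equation}\label{normalization}
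0\leq u\leq1\ \text{ in }U,\qquad u=1\ \text{ on }\{x_n=0\}.
\end{equation}
By H\"older continuity, $u$ is positive, hence caloric, in a slab $\{0<x_n<2\sigma\}$. Odd reflection of $u-1$ shows that $u$ is smooth, with bounded derivatives, in $\{0\leq x_n\leq\sigma\}$.

\begin{lem}\label{lem convergence}
We have $\varepsilon_iu_i^{1-p}\to0$ in $L^1_{loc}(U)$, $\nabla u_i\to\nabla u$ strongly in $L^2_{loc}(U)$, and $\partial_tu_i\rightharpoonup\partial_tu$ weakly in $L^2_{loc}(U)$. If $\overline{Q_{3r}(X)}\subset U$, then
\begin{equation}\label{local bound}
\int_{Q_r(X)}\big(|\nabla u|^2+r^2|\partial_tu|^2\big)\leq Cr^n\sup_{Q_{3r}(X)}u^2.
\end{equation}
\end{lem}
\begin{proof}
Let $f_i=\varepsilon_iu_i^{-p}$, $q_i=\varepsilon_iu_i^{1-p}/(p-1)$ and $0\leq\eta\in C_0^\infty(U)$. Since $\int f_i\eta=\int u_i(\Delta\eta+\partial_t\eta)$, the sequence $f_i$ is bounded in $L^1_{loc}$. Hence $(p-1)q_i=\varepsilon_i^{1/p}f_i^{1-1/p}\to0$ in $L^1_{loc}$.

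The difference $z=u_i-u_j$ satisfies $(\Delta-\partial_t)z^2=2|\nabla z|^2+2z(f_i-f_j)$. Therefore
\[2\int|\nabla z|^2\eta\leq\int z^2(\Delta\eta+\partial_t\eta)+2\sup_{\operatorname{supp}\eta}|z|\int(f_i+f_j)\eta\to0\]
as $i,j\to\infty$, and the gradients converge strongly. Similarly, $(\Delta-\partial_t)u_i^2\geq2|\nabla u_i|^2$ gives
\[2\int|\nabla u_i|^2\eta\leq\int u_i^2(\Delta\eta+\partial_t\eta).\]

Finally, multiplying \eqref{eqn eps} by $\eta^2\partial_tu_i$ gives
\[\int|\partial_tu_i|^2\eta^2=\int(|\nabla u_i|^2-2q_i)\eta\,\partial_t\eta-2\int\eta\,\partial_tu_i\,\nabla u_i\cdot\nabla\eta,\]
so that
\[\int|\partial_tu_i|^2\eta^2\leq4\int(|\nabla u_i|^2+q_i)\big(\eta|\partial_t\eta|+|\nabla\eta|^2\big).\]
Thus $\partial_tu_i$ is bounded in $L^2_{loc}$, and it converges weakly. Taking standard cut-off functions and letting $i\to\infty$, we get \eqref{local bound}.
\end{proof}

Fix a center $X_0=(x_0,t_0)$. It is an arbitrary point of $\PP$ if $D=\R^n$, and the origin if $D=\R^n_+$. For $(y,\tau)\in D\times\R$, define
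\[w(y,\tau):=u\big(x_0+e^{-\tau/2}y,\ t_0-e^{-\tau}\big),\qquad\rho(y):=e^{-|y|^2/4}.\]
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(D,\rho\,dy)$. We write $w_\tau=\partial_\tau w$ and $w_n=\partial_{y_n}w$.

On each compact $\tau$-interval, the integral of $w^2+|\nabla w|^2+w_\tau^2$ over $D\cap B_R$ grows at most polynomially in $R$. This follows from the H\"older continuity of $u$, from \eqref{local bound}, and from the bounds near $\partial D$. In particular, $\|w\|^2$, $\|\nabla w\|^2$ and $\|w_\tau\|^2$ are locally integrable functions of $\tau$.

\begin{lem}\label{lem identities}
For a.e.\ $\tau$,
\begin{equation}\label{outer}
\|\nabla w\|^2=-\langle w,w_\tau\rangle-\int_{\partial D}w_n\rho,
\end{equation}
where the last term is absent if $D=\R^n$. In the sense of distributions on $\R$,
\begin{equation}\label{energy}
\frac{d}{d\tau}\|\nabla w\|^2\leq-2\|w_\tau\|^2.
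\end{equation}
If $D=\R^n_+$, then for a.e.\ $\tau$,
\begin{equation}\label{Pohozaev}
\int_{\partial D}w_n^2\rho\leq2\|\nabla w\|\,\|w_\tau\|.
\end{equation}
\end{lem}
\begin{proof}
Let $W$ be the smooth function obtained from $u_i$ by the same change of variables. It solves
\[\dv(\rho\nabla W)=\rho\big(W_\tau+\varepsilon_ie^{-\tau}W^{-p}\big).\]
Put $g=\varepsilon_ie^{-\tau}W^{1-p}/(p-1)$ and $\mathcal E=|\nabla W|^2-2g$. Multiplying the equation by $W$, $2W_\tau$ and $2W_n$ in turn, we obtain
\begin{align*}
\dv(\rho W\nabla W)&=\rho\big(|\nabla W|^2+WW_\tau+(p-1)g\big),\\
\dv(2\rho W_\tau\nabla W)&=\rho\big(\partial_\tau\mathcal E+2W_\tau^2-2g\big),\\
\dv(2\rho W_n\nabla W-\rho\,\mathcal Ee_n)&=\rho\big(2W_nW_\tau+\tfrac12y_n\mathcal E\big).
\end{align*}
Let $i\to\infty$. By Lemma \ref{lem convergence}, $g\to0$ in $L^1_{loc}$, and every quadratic term converges in the sense of distributions except $W_\tau^2$, which is lower semi-continuous. Hence, in the sense of distributions in $D\times\R$,
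\begin{align*}
\dv(\rho w\nabla w)&=\rho\big(|\nabla w|^2+ww_\tau\big),\\
\dv(2\rho w_\tau\nabla w)&\geq\rho\big(\partial_\tau|\nabla w|^2+2w_\tau^2\big),\\
\dv\big(2\rho w_n\nabla w-\rho|\nabla w|^2e_n\big)&=\rho\big(2w_nw_\tau+\tfrac12y_n|\nabla w|^2\big).
\end{align*}

Near $\partial D\times\R$ the function $w$ is smooth up to the boundary, and these relations hold pointwise. We may therefore test them with $\theta(\tau)\chi(y/R)$, where $0\leq\theta\in C_0^\infty(\R)$ and $\chi$ is a standard cut-off function, and pick up the classical boundary terms. The terms containing $\nabla\chi$ vanish as $R\to\infty$, by the polynomial growth noted above.

On $\partial D$ we have $w=1$, $w_\tau=0$ and $\nabla w=w_ne_n$, and the outer normal is $-e_n$. So the first two relations give \eqref{outer} and \eqref{energy}. The third gives
\[-\int_{\partial D}w_n^2\rho=2\langle w_n,w_\tau\rangle+\frac12\int_Dy_n|\nabla w|^2\rho.\]
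The last integral is nonnegative, and \eqref{Pohozaev} follows.
\end{proof}

\appendix

\section{The Liouville theorem in the whole space}

Here we finish the proof of Theorem \ref{thm Liouville} for $D=\R^n$. If $u$ has no zero in $\PP$, it is caloric and we are done. So we assume that $u$ has a zero, and show that $u\equiv0$.

\medskip
{\bf Step 1.} For every zero $X_0$ of $u$,
\begin{equation}\label{self-similar}
u(X_0+\lambda\circ X)=\lambda^\alpha u(X_0+X)\qquad\text{for all }X\in\PP,\ \lambda>0.
\end{equation}

Take $X_0$ as the center, and let $h(\tau)=\|w\|^2$. By \eqref{outer} and \eqref{energy},
\[h'=2\langle w,w_\tau\rangle=-2\|\nabla w\|^2,\qquad h''\geq4\|w_\tau\|^2.\]
Therefore, in the sense of distributions,
\[(e^{\alpha\tau}h)''=e^{\alpha\tau}\big(h''+2\alpha h'+\alpha^2h\big)\geq e^{\alpha\tau}\|2w_\tau+\alpha w\|^2.\]
Since $u(X_0)=0$, we have $0\leq w\leq[u]_\PP\,e^{-\alpha\tau/2}\max\{|y|,1\}^\alpha$. Thus $e^{\alpha\tau}h$ is convex and bounded on $\R$, so it is constant. It follows that $2w_\tau+\alpha w=0$, that is, $e^{\alpha\tau/2}w$ does not depend on $\tau$. This is \eqref{self-similar}.

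\medskip
Move one zero to the origin and consider $u$ only in the past of that point, which we again call $\PP$. It suffices to show that $u$ vanishes there, because Lemma \ref{lem max}(i) then applies at later times. Let $Z=\{X\in\PP:u(X)=0\}$ and $V=\{x:(x,0)\in Z\}$.

\medskip
{\bf Step 2.} $V$ is a linear subspace, and $u$ depends only on the projection of $x$ onto $V^\perp$.

Let $X_1\in Z$ and $X\in\PP$. Using \eqref{self-similar} first at $X_1$ and then at $0$, we get
\[u(X_1+X)=\lambda^{-\alpha}u(X_1+\lambda\circ X)=u(\lambda^{-1}\circ X_1+X).\]
Letting $\lambda\to\infty$ gives
\begin{equation}\label{period}
u(X_1+X)=u(X)\qquad\text{for all }X_1\in Z,\ X\in\PP.
\end{equation}
So the closed set $Z$ is stable under addition, as well as under parabolic dilations. If $x\in V$, then $u(-x,0)=u(0,0)=0$ by \eqref{period}. Hence $V$ is a linear subspace.

There is a zero $(x_1,t_1)$ with $t_1<0$. Otherwise $u$ would be positive and caloric for $t<0$, and $u(0,0)$, being a Gaussian average of $u(\cdot,-1)$, would be positive. Adding $k$ copies of $(x_1/k,t_1/k^2)\in Z$, we find $(x_1,t_1/k)\in Z$ for every $k$. Thus $x_1\in V$, and
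\[(0,t_1)=(x_1,t_1)+(-x_1,0)\in Z.\]
By dilation, $(0,t)\in Z$ for all $t\leq0$. The claim now follows from \eqref{period}.

\medskip
{\bf Step 3.} $V=\R^n$.

Suppose that $\ell:=\dim V^\perp\geq1$. As a function on $V^\perp\simeq\R^\ell$, $u$ is homogeneous of degree $\alpha$, and it is positive, hence harmonic, away from the origin. Its average over the orthogonal group is a positive multiple of $|x|^\alpha$ and is harmonic in $\R^\ell\setminus\{0\}$. This means that $\alpha(\alpha+\ell-2)=0$, which is impossible for $0<\alpha<1$. Hence $V=\R^n$ and $u\equiv0$. \qed

\section{The Liouville theorem in a half space}

It remains to treat $D=\R^n_+$ under the normalization \eqref{normalization}. Let $m(\tau)=\|\nabla w\|^2$. Since $0\leq w\leq1$ and $\rho$ is integrable on $D$ and on $\partial D$, the identity \eqref{outer} and the inequality \eqref{Pohozaev} give, for a.e.\ $\tau$,
\[m\leq C\|w_\tau\|+C\Big(\int_{\partial D}w_n^2\rho\Big)^{1/2}\leq C\|w_\tau\|+C\big(m^{1/2}\|w_\tau\|\big)^{1/2}.\]
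One of the last two terms is at least $m/2$. Hence $\|w_\tau\|\geq\kappa\min\{m,m^{3/2}\}$ for some $\kappa=\kappa(n)>0$.

By \eqref{energy}, after a change on a null set $m$ is a finite nonincreasing function on $\R$, and
\[m'\leq-2\kappa^2\min\{m^2,m^3\}\quad\text{a.e.}\]
Suppose that $m(\tau_0)>0$ for some $\tau_0$. On $(-\infty,\tau_0]$ the function $1/m$ is then positive and nondecreasing, and
\[(1/m)'\geq\kappa_0:=2\kappa^2\min\{1,m(\tau_0)\}>0\quad\text{a.e.}\]
This gives $1/m(\tau_0)\geq\kappa_0(\tau_0-\tau)$ for every $\tau<\tau_0$, which is absurd. Therefore $m\equiv0$, so $\nabla u=0$ and $u\equiv1$. The proof of Theorem \ref{thm Liouville} is complete. \qed

\end{document}
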